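\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Sp}{\mathbb S}
\newcommand{\PP}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\Q}{\mathbf Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}

\title{Sharp deviation bounds for large faces\\ of Poisson hyperplane mosaics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hug and Schneider showed that a $k$-face of a stationary Poisson hyperplane mosaic, of volume at least $a$ and nearly prescribed direction, deviates by $\eps$ from the shape of a Blaschke body with probability at most $c_2\exp[-c_3\eps^{k+1}a^{1/k}]$, where $c_2$ depends on $\eps$ and on the process. We prove the bound $C\exp[-c\,\eps^{k}\tau a^{1/k}]$, where $\tau$ is an explicit scale factor and $c,C$ depend on $k$ alone. It holds for every nondegenerate directional distribution, conditionally on the exact volume and direction, and also for cells. Apart from the values of $c$ and $C$, it is best possible. In particular, the optimal speed of convergence in Kendall's problem, uniformly over directional distributions, is of order $a^{-1/k^2}$.
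\end{abstract}

\section{Introduction}

D.~G.~Kendall conjectured, and Kovalenko \cite{Kov} proved, that the zero cell of a stationary isotropic Poisson line process is nearly circular when its area is large. Hug, Reitzner and Schneider \cite{HRS} treated all dimensions and directional distributions, with the Blaschke body in place of the disc. Hug and Schneider passed to other size functionals \cite{HS07} and to $k$-faces \cite{HS10}, later also with exactly prescribed direction \cite{HS11}; see also their book \cite{HS24}. The main theorem of \cite{HS10} bounds the probability that a face of volume at least $a$ deviates by $\eps$ from its limit shape by
\begin{equation}\label{old}
c_2\exp[-c_3\,\eps^{k+1}a^{1/k}].
\end{equation}
Both constants depend on the process. Moreover, $c_2$ depends on $\eps$ in an unspecified way, so that \eqref{old} gives no speed of convergence.

We determine the optimal form of this estimate. The exponent of $\eps$ is $k$, and after the natural scaling both constants depend only on $k$. The result appears to be new for cells as well.

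The main point is the prefactor. If it is allowed to depend on $\eps$, the exponent $k$ can be reached by inserting Diskant's inequality into the method of \cite{HS07}. That method estimates the numerator and the denominator of a conditional probability separately. Tail probabilities of this kind can contain factors like $\exp[c\,r^{(k-1)/(k+1)}]$, where $r$ is the linear size of the cell (Bonnet, Calka and Reitzner \cite[Theorem 1.4]{BCR}), whereas we can afford to lose only a constant.

We therefore argue differently. The zero cell is a function of a log-concave random vector, and this makes its shape concentrate around \emph{some} body. Further, given its volume, its expected surface area measure is exactly a multiple of the directional distribution. A geometric result, Proposition \ref{mean}, then places the centre of concentration near the Blaschke body without loss in the order of the error.

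\section{Preliminaries and main results}

We use the setting of \cite{HS10}, and refer to \cite{SW} for stochastic geometry and to \cite{Sch} for convex geometry. Write $H(u,t)=\{x:\langle x,u\rangle=t\}$ and $H^-(u,t)=\{x:\langle x,u\rangle\le t\}$, and let $h_K$ be the support function of a convex body $K$.

Let $X$ be a stationary Poisson hyperplane process in $\R^d$ with intensity $\gamma$ and even directional distribution $\varphi$, not concentrated on a great subsphere. In the parameters $(u,t)\in\Sp^{d-1}\times(0,\infty)$, its intensity measure is $2\gamma\,\varphi(\mathrm du)\dd t$. The mean number of hyperplanes meeting $K$ is given by the hitting functional $\Phi(K)=2\gamma\int h_K\dd\varphi$, which determines the law of $X$.

For $k\in\{2,\dots,d\}$, let $Z^{(k)}$ be the typical and $Z_0^{(k)}$ the weighted typical $k$-face of the mosaic. Thus $Z_0^{(d)}$ is the zero cell $Z_0$. We need two facts from \cite{Sch09}. First, up to translations, the law of $Z_0^{(k)}$ has a density proportional to the $k$-volume $V_k$ with respect to that of $Z^{(k)}$. Second,
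\begin{equation}\label{rep}
\PP\{Z_0^{(k)}\in\cdot\}=\int_{G(d,k)}\PP\{Z_0\cap L\in\cdot\}\,\Q_{d-k}(\mathrm dL),
\end{equation}
where $\Q_{d-k}$ is the directional distribution of the intersections of $d-k$ hyperplanes of $X$, a probability measure on the Grassmannian $G(d,k)$.

For $L\in G(d,k)$, the polytope $Z_0\cap L$ is the zero cell of the section process $X\cap L$. Let $B_L\subset L$ be the Blaschke body of this process, dilated so that $V_k(B_L)=1$. It is symmetric about the origin $o$, and its surface area measure in $L$ is proportional to the directional distribution of $X\cap L$. Our scale factor is
\[
\tau(L):=\Phi(B_L),
\]
which equals $2\gamma_{X\cap L}\tau_L$ in the notation of \cite{HS10}.

The direction space of a $k$-dimensional convex body $K$ is denoted by $D(K)$. If $M\subset D(K)$ is $k$-dimensional and $o$-symmetric, put
\[
\vartheta(K,M):=\log\min\{\beta/\alpha:\ \alpha,\beta>0,\ \alpha M\subset K+z\subset\beta M\text{ for some }z\}.
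\]
For a rotation $\rho$, let $|\rho|$ be its Frobenius distance from the identity. If $D(K)\ne D(M)$, then $\vartheta(K,M)$ is the minimum of $\vartheta(\rho K,M)$ over the rotations with $\rho D(K)=D(M)$ for which $|\rho|$ is least. Finally, $N_\theta(L^*):=\{\rho L^*:|\rho|<\theta\}$.

\begin{theorem}\label{T1}
Let $k\in\{2,\dots,d\}$, and let $Z$ be $Z_0^{(k)}$ or $Z^{(k)}$. There are constants $c,C>0$, depending only on $k$, such that for $0<\eps\le1$, almost surely,
\[
\PP\{\vartheta(Z,B_{D(Z)})\ge\eps\mid V_k(Z),D(Z)\}\le C\exp\bigl[-c\,\eps^k\,\tau(D(Z))\,V_k(Z)^{1/k}\bigr].
\]
For $\eps>1$, the same holds on the event $\tau(D(Z))V_k(Z)^{1/k}\ge C$.
\end{theorem}

Here the direction is unrestricted, since each face is compared with the Blaschke body of its own direction. Comparison with a fixed body gives the following strengthening of Theorems 2.1 and 2.2 of \cite{HS10}.

\begin{theorem}\label{T2}
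Let $k$ and $Z$ be as above. There are constants $c_1,c_3>0$, depending only on $k$ and $\varphi$, and a constant $c_2$, depending only on $k$, such that
\[
\PP\{\vartheta(Z,B_{L^*})\ge\eps\mid V_k(Z)\ge a,\ D(Z)\in N_\theta(L^*)\}\le c_2\exp[-c_3\,\gamma\,\eps^ka^{1/k}]
\]
for all $L^*\in\operatorname{supp}\Q_{d-k}$, $a>0$, $0<\eps\le1$ and $0<\theta\le c_1\eps^k$.
\end{theorem}

The proof in \cite{HS10} requires $\theta$ to be at most of order $\eps^{3k}$. We do not claim that our range of $\theta$ is the largest possible. It is governed by the stability of Minkowski's problem, for which see the recent preprint \cite{BMR}. The probability bound, however, is optimal. For an atom $L^*$ of $\Q_{d-k}$, put
\[
p(\eps,r):=\PP\{\vartheta(Z_0^{(k)},B_{L^*})\ge\eps\mid \tau(L^*)V_k(Z_0^{(k)})^{1/k}\ge r,\ D(Z_0^{(k)})=L^*\}.
\]

\begin{theorem}\label{T3}
Let $k\in\{2,\dots,d\}$ and $L^*\in G(d,k)$. There are $\eps_0,c,C>0$, depending only on $k$, with the following properties. In both parts, $L^*$ is an isolated point of $\operatorname{supp}\Q_{d-k}$.
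\begin{itemize}
\item[\rm(a)] For each $0<\eps\le\eps_0$, there is a process $X$ with $p(\eps,r)\ge c\exp[-C\eps^kr]$ for all $r\ge\eps^{-k}$.
\item[\rm(b)] There are a single process $X$ and numbers $\eps_j\to0$ and $r_j$ with $p(\eps_j,r)\ge\frac14\exp[-\eps_j^{k-1/j}r]$ for all $r\ge r_j$.
\end{itemize}
\end{theorem}

By Theorem \ref{T1}, a face of normalized size $r=\tau V_k^{1/k}$ has deviation of order at most $r^{-1/k}$. By (a), with $r=\eps^{-k}$, no smaller order holds uniformly in $\varphi$. By (b), the exponent $k$ cannot be lowered even if the constants may depend on $\varphi$ and the prefactor on $\eps$, as in \eqref{old}. For a particular $\varphi$, the convergence may of course be faster.

From now on we work mostly in $\R^k$, with unit ball $\B$, and put $n:=k-1$. We write $V$ for volume, $S$ for surface area and $\cH^n$ for Hausdorff measure. A convex body $K$ has surface area measure $S_K$, gauge function $\|\cdot\|_K$ and support set $K^u$ in direction $u$. The symbol $\|\cdot\|$ denotes the maximum norm of a function on $\Sp^n$ or the total variation of a measure, and $\delta$ is the Hausdorff metric. Minkowski's inequality reads
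\[
V_1(K,M):=V(K[n],M)=\frac1k\int h_M\dd S_K\ \ge\ V(K)^{n/k}V(M)^{1/k}.
\]

Call $K$ \emph{$b$-round} if $b^{-1}\B\subset K\subset b\B$. A body with centroid $o$ is $b$-round for some $b$ depending only on $k$, a lower bound for $V(K)$ and an upper bound for $S(K)$. On $b$-round bodies, mixed volumes, the centroid and $\vartheta$ are Lipschitz with respect to $\delta$, and $\delta$ is comparable to the uniform distance of the gauge functions on $\Sp^n$. The letters $c,C$ denote positive constants that may change from line to line. In Sections \ref{sec3} and \ref{sec4}, they depend only on $k$, $b$ and the exponent $q$.

\section{Auxiliary stability results}\label{sec3}

Part (a) of the first lemma is due to Diskant; compare \cite[Section 8.5]{Sch}. For $q\ge1$, put
\[
d_q(K,M):=\int_{\Sp^n}\bigl|\|x\|_K-\|x\|_M\bigr|^q\,\cH^n(\mathrm dx).
\]

\begin{lemma}\label{basic}
Let $K,M$ be $b$-round.
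\begin{itemize}
\item[\rm(a)] If both have centroid $o$, $V_1(K,M)\le V(M)+\epsilon$ and $V_1(M,K)\le V(K)+\epsilon$, then $\delta(K,M)\le C\epsilon^{1/k}$. In particular, bodies with centroid $o$ satisfy $\delta(K,M)\le C\|S_K-S_M\|^{1/k}$.
\item[\rm(b)] If $K\subset M$, then $\delta(K,M)^k\le C\int(h_M-h_K)\dd S_K$.
\item[\rm(c)] $h_M\le h_K+C\,S_K(\{h_M>h_K\})^{1/n}$ on $\Sp^n$.
\item[\rm(d)] If $K,M$ are polytopes, then $\delta(K,M)^{q+n}+\int|h_K-h_M|^q\dd S_K\le C\,d_q(K,M)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We may assume that $\epsilon$ is small. Minkowski's inequality gives $|V(K)-V(M)|\le C\epsilon$, so we may rescale both bodies to volume $1$. Diskant's inequality \cite[Section 7.2]{Sch} then says that $K$ contains a translate of $\lambda M$, where
\[
\lambda=V_1(K,M)^{1/n}-\bigl(V_1(K,M)^{k/n}-1\bigr)^{1/k}\ge1-C\epsilon^{1/k}.
\]
The same holds with $K,M$ interchanged. Hence $\delta(K,M+z)\le C\epsilon^{1/k}$ for some $z$, and comparison of centroids gives $|z|\le C\epsilon^{1/k}$.

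(b) The set $M\setminus K$ contains a ball of radius $c\,\delta(K,M)$. Therefore Minkowski's inequality gives $V_1(K,M)-V(K)\ge c\,\delta(K,M)^k$.

(c) Apply (b) to $M'=\operatorname{conv}(K\cup M)$, and bound the integral by $\delta(K,M')S_K(\{h_M>h_K\})$.

(d) The function $\phi=\|\cdot\|_M-\|\cdot\|_K$ is $2b$-Lipschitz. So $|\phi|\ge c\,\delta(K,M)$ on a spherical cap of radius $c\,\delta(K,M)$, which bounds the first term. For each facet normal $u$ of $K$, fix $z_u\in M^u$. For $x\in K^u$, let $y=(x+z_u)/2$. Then
\[
\phi(x)\ge\frac{h_K(u)}{h_M(u)}-1,\qquad 2\|y\|_K\ge1+\frac{h_M(u)}{h_K(u)},\qquad 2\|y\|_M\le2+\phi(x).
\]
Consequently $|h_K(u)-h_M(u)|\le b(|\phi(x)|+2|\phi(y)|)$. The point $y$ lies in the facet of $(K+M)/2$ with normal $u$. Integrating the $q$th power over $x\in K^u$ and summing over $u$, we bound the second term by a multiple of the integrals of $|\phi|^q$ over the boundaries of $K$ and $(K+M)/2$. Both integrals are at most $Cd_q(K,M)$.
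\end{proof}

For bodies of volume $1$, define the Brunn--Minkowski deficit
\[
\Delta(K,M):=V\bigl((K+M)/2\bigr)^{1/k}-1.
\]
All mixed volumes of $K$ and $M$ are at least $1$, hence
\begin{equation}\label{def1}
(1+\Delta(K,M))^k\ge1+2^{-k}\bigl(V_1(M,K)-1\bigr).
\end{equation}
For $b$-round bodies with volume $1$ and centroid $o$, Lemma \ref{basic}(a) thus gives
\begin{equation}\label{def2}
\delta(K,M)\le C\Delta(K,M)^{1/k}.
\end{equation}
We need a gain when the bodies differ along a long tube. It comes from the mass transportation approach of Figalli, Maggi and Pratelli \cite{FMP}.

\begin{lemma}\label{tube}
Let $k\ge3$, and let $K,M$ be $b$-round with volume $1$ and centroid $o$. Suppose that $\|\cdot\|_M\ge1+\lambda$ on a Borel set $E\subset K$ with $V(E)=N\lambda^k$, where $\lambda,N>0$. Then
\[
\Delta(K,M)\ge c\,\lambda^k\min\{N^{1-1/k},N^{1-2/k}\}.
\]
\end{lemma}

\begin{proof}
Let $T$ be the Brenier map from $K$ to $M$, that is, the volume preserving gradient of a convex function. It is smooth in the interior of $K$ \cite{Caf}, and $A=DT$ is positive definite with determinant $1$. The map $x\mapsto(x+T(x))/2$ is injective with values in $(K+M)/2$. Hence $\int_K\det((I+A)/2)\le1+C\Delta$, where $\Delta=\Delta(K,M)$.

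Let $a_i$ be the eigenvalues of $A$. Their $j$th elementary symmetric function is at least $\binom kj$, so
\[
\det(I+A)-2^k\ge\sum_i(a_i-1-\log a_i)\ge c\min\{|A-I|,|A-I|^2\}.
\]
Thus $|A-I|=w_1+w_2$ with $w_i\ge0$, $\int_Kw_1\le C\Delta$ and $\int_Kw_2^2\le C\Delta$.

The function $T(x)-x$ has mean zero on $K$, since the centroids agree. The potential estimate on convex domains \cite[Lemma 7.16]{GT} gives
\[
|T(x)-x|\le C\int_K|x-y|^{1-k}(w_1+w_2)(y)\dd y .
\]
On $E$, the left side is at least $\lambda/b$. The function $J(y)=\int_E|x-y|^{1-k}\dd x$ is at most $CV(E)^{1/k}$. Since $k\ge3$, the Hardy--Littlewood--Sobolev inequality gives $\|J\|_{L^2}\le CV(E)^{1/2+1/k}$. Integration over $E$ yields
\[
\lambda V(E)\le C\Delta V(E)^{1/k}+C\Delta^{1/2}V(E)^{1/2+1/k},
\]
and the assertion follows.
\end{proof}

Long tubes are available except near a few corners. The proof uses minimal caps, as in the theory of Macbeath regions \cite{ELR}.

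\begin{lemma}\label{corner}
Let $K$ be $b$-round and $o$-symmetric, and let $\omega>0$. For $x\in\partial K$, let $\Lambda(x)$ be the largest number such that $x\pm\Lambda(x)\omega e\in(1+\omega)K$ for some unit vector $e$. Then
\[
\cH^n(\{x\in\partial K:\Lambda(x)\le\Lambda\})\le C\Lambda^{2n}\omega^n\qquad\text{for }\Lambda\ge1.
\]
\end{lemma}

\begin{proof}
We may assume $\omega\le1$. Let $K'=(1+\omega)K$ and $\Lambda(x)\le\Lambda$. Choose a unit vector $u$ for which the cap $C_x=\{y\in K':\langle y-x,u\rangle\ge0\}$ has least volume. By symmetry, $o$ is not interior to $C_x$. Variation of $u$ shows that $x$ is the centroid of the base $\Sigma$ of the cap. Hence $-(\Sigma-x)/n\subset\Sigma-x$, and therefore $\Sigma\subset x+n\Lambda\omega\B$.

For $y\in C_x$, there is $s\in[0,1]$ with $(1-s)y\in\Sigma$. Since $(1-s)y+(s/b)\B\subset K'$, we have $s/b\le n\Lambda\omega$. Thus $C_x\subset x+C'\Lambda\omega\B$ for a constant $C'$.

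The point $z=x+(\omega/b)u$ belongs to $C_x$. If a unit vector $v$ satisfies $|v-u|<1/(2bn\Lambda)$, then $\langle z,v\rangle>h_\Sigma(v)$, so the support set of $K'$ in direction $v$ lies in $C_x$. Disjoint caps thus determine disjoint subsets of $\Sp^n$, each of measure at least $c\Lambda^{-n}$. It follows that a $3C'\Lambda\omega$-separated set of points $x$ with $\Lambda(x)\le\Lambda$ has at most $C\Lambda^n$ elements. Hence all such points can be covered by $C\Lambda^n$ balls of radius $3C'\Lambda\omega$.
\end{proof}

\section{Blaschke means of random polytopes}\label{sec4}

If a random polytope fluctuates little, it is close to the body that has its mean surface area measure. The following form of this statement loses nothing in the order of the error.

\begin{proposition}\label{mean}
Let $q\ge2$ and $\eta>0$. Let $B$ be an $o$-symmetric $b$-round polytope. Let $P$ be a random $b$-round polytope such that $-P$ has the same law as $P$ and $\E S_P=S_B$. If an independent copy $P'$ of $P$ satisfies $\E\,d_q(P,P')\le\eta^{q+n}$, then $\E\,\delta(P,B)\le C\eta$.
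\end{proposition}

Lemma \ref{basic}(a) alone would give $C\eta^{1/k}$. We improve this by an iteration over level sets of De Giorgi type, solving an auxiliary Minkowski problem at each step. The use of an auxiliary Monge--Amp\`ere problem in such an iteration is in the spirit of Guo, Phong and Tong \cite{GPT}.

After a dilatation, $V(B)=1$. Let $\cU$ be the set of facet normals of $B$, and put
\[
h:=h_B,\qquad \sigma_K:=hS_K/k,\qquad\sigma:=\sigma_B.
\]
Then $\sigma$ is a probability measure on $\cU$. With a polytope $M$ we associate a function $f$ on $\Sp^n$, functions $m,\psi$ on $\cU$, and a number $e$:
\[
f:=\frac{h_M}h-1,\quad m(u):=\frac{S_M(\{u\})}{S_B(\{u\})},\quad\psi:=n(m^{1/n}-1),\quad e:=\int(1+f-m^{1/n})\dd\sigma.
\]
Inclusion of support sets shows that, for arbitrary convex bodies,
\begin{equation}\label{contact}
K\subset K'\quad\Longrightarrow\quad S_K\le S_{K'}\ \text{ on the set }\{h_K=h_{K'}\}.
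\end{equation}

The first lemma is a nonlinear substitute for the symmetry of the linearized Minkowski problem.

\begin{lemma}\label{recip}
Let $M$ be a polytope with interior points and $m\le2$. Let $g$ be continuous on $\Sp^n$ with $1/b'\le1+g\le b'$, and let $W=\bigcap_{u\in\Sp^n}H^-(u,(1+g(u))h(u))$. Then $e\ge0$ and
\[
\Bigl|\int f\dd(\sigma_W-\sigma)-\int g\psi\dd\sigma\Bigr|\le C_0\int g\dd(\sigma-\sigma_W)+C\cR,\qquad\cR:=\|g\|\Bigl(e+\int|g|\dd\sigma\Bigr),
\]
where $C_0,C>0$ depend only on $k$ and $b'$.
\end{lemma}

\begin{proof}
Let $\nu=hS(M,B[n-1],\cdot)/k$, where $S(\cdots)$ is the mixed area measure. Its total mass is $U:=V_1(B,M)$. Minkowski's inequality for the faces $M^u,B^u$ gives $\nu\ge m^{1/n}\sigma$. The difference of these measures has mass $e$, so $e\ge0$.

Put $a=\int g\dd\sigma$ and $v=V(W)^{1/k}$. Then $v\ge1/b'$ and $|v-1|\le\|g\|$. By Minkowski's inequality,
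\[
\epsilon_1:=1+a-v\ge0,\qquad\epsilon_2:=V_1(W,B)-v^n\ge0.
\]
The Wulff shape $W$ satisfies $h_W=(1+g)h$ almost everywhere with respect to $S_W$ \cite[Section 7.5]{Sch}. Hence
\[
\int g\dd(\sigma-\sigma_W)=a-v^k+V_1(W,B)=v^n\epsilon_1+\epsilon_2+a(1-v^n).
\]
The last term is at most $C\cR$ in absolute value. So it suffices to bound the left side of the assertion by $C(\epsilon_1+\epsilon_2+\cR)$. Write $\approx$ for equality up to such an error. We have $V_1(W,B)-1\approx na$ and
\[
\int f\dd(\sigma_W-\sigma)=\bigl(V_1(W,M)-U\bigr)-\bigl(V_1(W,B)-1\bigr).
\]
It remains to prove that
\begin{equation}\label{lin}
V_1(W,M)-U\approx n\int g\,m^{1/n}\dd\sigma.
\end{equation}

For the upper bound, let $z=\int g\dd\nu$, which differs from $\int gm^{1/n}\dd\sigma$ by at most $\|g\|e$. We have $V(M,W,B[n-1])\le U+z$ and $|z|\le\|g\|U$. The Aleksandrov--Fenchel inequality gives
\[
V_1(W,M)\le\frac{V(M,W,B[n-1])^n}{U^{n-1}}\le U\Bigl(1+\frac zU\Bigr)^n\le U+nz+C\|g\||z|,
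\]
and $\|g\||z|\le C\cR$.

For the lower bound, let $\varrho$ be the radial function of $W$, restricted to $\partial B$, and let $\varrho_0=\min(1+g)$. Lift $\sigma$ to $\partial B$ as the measure $h(u)\cH^n/k$ on the facet $B^u$, and regard $g,m$ as constant on each facet. Then $\varrho_0\le\varrho\le1+g$ and $\int\varrho^k\dd\sigma=v^k$.

For $s>\varrho_0$, put $E_{u,s}=W\cap sB^u$. For $t\ge0$, the set $E_{u,s}+tM^u$ lies in $W+tM$ and in the facet $(sB+tM)^u$. As $s$ varies, the bodies $sB+tM$ are nested with disjoint boundaries. By Fubini's theorem,
\[
V(W+tM)\ge V(\varrho_0B+tM)+\sum_{u\in\cU}h(u)\int_{\varrho_0}^\infty\cH^n(E_{u,s}+tM^u)\dd s,
\]
with equality at $t=0$. Since $\cH^n(M^u)\ge m(u)s^{-n}\cH^n(E_{u,s})$, the Brunn--Minkowski inequality bounds the integrand from below by $(1+ntm(u)^{1/n}/s)\cH^n(E_{u,s})$. Moreover, $\cH^n(E_{u,s})=s^n\cH^n(B^u\cap\{\varrho\ge s\})$. Comparing derivatives at $t=0$, we get
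\[
V_1(W,M)\ge\varrho_0^nU+\int(\varrho^n-\varrho_0^n)m^{1/n}\dd\sigma=\varrho_0^ne+\int\varrho^nm^{1/n}\dd\sigma.
\]
Subtraction of $U=e+\int m^{1/n}\dd\sigma$ gives
\[
V_1(W,M)-U\ge n\int(\varrho-1)m^{1/n}\dd\sigma-n\|g\|e.
\]
Here $\varrho-1$ can be replaced by $g$, because
\[
0\le c\int(1+g-\varrho)\dd\sigma\le\int(1+g)^k\dd\sigma-v^k\le k\epsilon_1+C\cR.
\]
This proves \eqref{lin}.
\end{proof}

Next we shrink a prescribed small set of facets of $B$, while moving only a set of facets of comparable measure.

\begin{lemma}\label{obst}
There is a constant $t_0>0$ with the following property. Let $A\subset\cU$, $\alpha=\sigma(A)>0$ and $\alpha^{1/(2n)}\le t\le t_0$. Then there is a polytope $M\supset B$ with $m\le2$ such that $f>0$ and $-Ct\le\psi\le-t/2$ on $A$, $0\le\psi\le2t$ on $\cU\setminus A$, and
\[
\sigma(\{f>0\})\le C\alpha,\qquad e+\int f\dd\sigma\le Ct^2\alpha.
\]
\end{lemma}

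\begin{proof}
Let $\chi=1-t$ on $A$ and $\chi=1+t$ on $\cU\setminus A$. Among all $x\in[0,1]^{\cU}$, minimize
\[
\int x\chi\dd\sigma-V(M_x)^{1/k},\qquad M_x:=\bigcap_{u\in\cU}H^-\bigl(u,(1+x(u))h(u)\bigr),
\]
and let $M=M_x$ for a minimizer $x$. Then $B\subset M\subset2B$, and $x=f$ on $\cU$ by minimality. Comparison with $x=0$ and Minkowski's inequality give
\[
\int f\chi\dd\sigma\le V(M)^{1/k}-1\le\int f\dd\sigma.
\]
Hence $\int f\dd\sigma\le2\int_Af\dd\sigma\le2\alpha\|f\|$. By Lemma \ref{basic}(b), $\|f\|\le C\alpha^{1/n}<1$. So $\int f\dd\sigma\le Ct^2\alpha$ and $1\le V(M)\le1+Ct^2\alpha$.

Put $\lambda=V(M)^{n/k}$. The derivative of the volume with respect to a support number is the area of the corresponding facet. The conditions for a minimum therefore read $m\le\lambda\chi$, with equality where $f>0$. Where $f=0$, we have $m\ge1$ by \eqref{contact}. For small $t_0$, it follows that $f>0$ and $1-t\le m\le1-t/2$ on $A$. On $\cU\setminus A$, we get $1\le m\le1+2t$, with $m\ge1+t$ where $f>0$. This gives the bounds for $\psi$.

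Further, $1\le\int m\dd\sigma=V_1(M,B)\le V(M)$, so that $\int|m-1|\dd\sigma\le Ct\alpha$. This implies $\sigma(\{f>0\})\le C\alpha$ and
\[
e\le\int f\dd\sigma-\frac1n\int(m-1)\dd\sigma+C\int(m-1)^2\dd\sigma\le Ct^2\alpha.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{mean}]
Note that $\E\sigma_P=\sigma$, so $\sigma_P$ is almost surely concentrated on $\cU$. Fix a sign $\iota\in\{1,-1\}$, and put
\[
w:=\iota\log(h_P/h),\qquad\bar w:=\E w,\qquad\zeta:=w-\bar w,\qquad\omega:=\|\bar w\|.
\]
Lemma \ref{basic}(d) and Jensen's inequality give
\begin{equation}\label{fluct}
\E\|\zeta\|^2\le C\eta^2,\qquad\E\int|\zeta|^q\dd(\sigma+\sigma_P)\le C\eta^{q+n}.
\end{equation}
For the integral with respect to $\sigma$, we have used that $\sigma=\E\sigma_{P'}$ and that $\zeta$ differs from its analogue for $P'$ by at most $C|h_P-h_{P'}|$.

It suffices to show that $\omega\le C\eta$. We choose a small constant $\kappa>0$ and then a sufficiently small $\kappa'\in(0,\kappa^2]$, and derive a contradiction from the assumption $\eta\le\kappa'\omega$. The constants $c,C$ below do not depend on $\kappa,\kappa'$.

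\medskip\noindent\emph{Step 1. The function $\bar w$ is small on average.}
Let $K$ be the $o$-symmetric body with $h_K=\E h_P$. Then $\E\delta(P,K)\le C\eta$. For $M\in\{K,B\}$, the number $V_1(B,M)=\E V_1(P,M)$ thus differs from $V_1(K,M)$ by at most $C\eta$. Lemma \ref{basic}(a) yields $\omega\le C\eta^{1/k}$, and hence $\omega^n\le C\kappa'$.

Let $g=h_P/h-1$ and $0<t\le1/2$. The function $\E g$ is even. By Minkowski's existence theorem, there is an $o$-symmetric polytope $M$ with $S_M=(1+t\operatorname{sgn}\E g)S_B$. Its surface area is bounded, and $V(M)\ge V_1(B,M)/2\ge V(M)^{1/k}/2$. So $M$ is $C$-round, and $\|f\|\le Ct^{1/k}$ by Lemma \ref{basic}(a). With $\bar m=\int m\dd\sigma=V_1(M,B)$, Minkowski's inequality gives
\[
\int fm\dd\sigma=V(M)-\bar m\le\bar m^{k/n}-\bar m\le\frac{\bar m-1}n+Ct^2\le\int(m^{1/n}-1)\dd\sigma+Ct^2.
\]
Therefore $e\le t\|f\|+Ct^2\le Ct^{1+1/k}$.

Apply Lemma \ref{recip}, where now $W=P$, and take expectations. We have $\E\int f\dd(\sigma_P-\sigma)=0$ and
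\[
\E\int g\dd(\sigma-\sigma_P)=\E\int(g-\E g)\dd(\sigma-\sigma_P)\le C\eta.
\]
This gives $t\int|\E g|\dd\sigma\le C(\eta+\omega t^{1+1/k}+\omega^2)$. Since $|\bar w|\le C|\E g|+C\eta$, we obtain $\int|\bar w|\dd\sigma\le C\omega(t^{1/k}+(\kappa'+\omega)/t)$. Choosing first $t$ and then $\kappa'$ small in terms of $\kappa$, we achieve
\begin{equation}\label{avg}
\int|\bar w|\dd\sigma\le\kappa^{3n+1}\omega.
\end{equation}

\medskip\noindent\emph{Step 2. An estimate for one level set.}
Let $0\le y\le\omega$ and $A=\{u\in\cU:\bar w(u)>y\}$. Suppose that $\alpha=\sigma(A)$ satisfies $(\kappa\omega)^n\le\alpha\le\kappa^{3n}$. Define
\[
\xi:=\eta(\eta^n/\alpha)^{1/q}\le\eta,\qquad t:=(\alpha^{1/n}+\omega+\xi/\omega)^{1/2}.
\]
Then
\begin{equation}\label{tbound}
t^2\le2\alpha^{1/n}/\kappa+\kappa^2(\eta^n/\alpha)^{1/q}\le3\kappa^2.
\end{equation}
We claim that
\begin{equation}\label{step}
\int_A(\bar w-y)\dd\sigma\le Ct\omega\alpha.
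\end{equation}

Take $M$ from Lemma \ref{obst}; it is not random. The function $\zeta^*:=(|\zeta|-\xi)_+$ is at most $\xi^{1-q}|\zeta|^q$, so \eqref{fluct} gives
\begin{equation}\label{excess}
\E\int\zeta^*\dd(\sigma+\sigma_P)\le C\xi\alpha\le Ct^2\omega\alpha.
\end{equation}
Let $\Psi(x)=\iota(\exp(\iota x)-1)$. This function is increasing, vanishes at $0$, and is bi-Lipschitz on bounded intervals. With a constant $s>0$ to be specified, put
\[
\tilde P:=\exp(-\iota(y+\xi))P,\qquad\Gamma:=\iota(h_{\tilde P}/h-1)=\Psi(w-y-\xi),
\]
\[
\phi:=(\Gamma+sf)_+,\qquad g:=\iota(\phi-sf)=\iota\max\{\Gamma,-sf\}.
\]
Since $f\ge0$, the function $g$ lies between $0$ and $h_{\tilde P}/h-1$. So Lemma \ref{recip} applies to $g$ with constants independent of $s$. We choose $s=1/C_0$. Let $W$ be the body defined in that lemma.

On $\{\phi>0\}$ we have $(1+g)h=h_{\tilde P}$. If $\iota=1$, then $W\supset\tilde P$, and $h_W=h_{\tilde P}$ on this set. If $\iota=-1$, then $W\subset\tilde P$, and $h_W=h_{\tilde P}$ holds $S_W$-almost everywhere on this set. In both cases, \eqref{contact} gives $\iota(\sigma_W-\sigma_{\tilde P})\ge0$ there. Together with Lemma \ref{recip}, this yields
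\begin{align}
\iota\int\phi\dd(\sigma-\sigma_{\tilde P})&\ge\iota\int\phi\dd(\sigma-\sigma_W)=\int g\dd(\sigma-\sigma_W)-\iota s\int f\dd(\sigma_W-\sigma)\notag\\
&\ge-s\int\iota g\psi\dd\sigma-C\cR.\label{key}
\end{align}
We estimate the expectations of the left side and of the two terms on the right.

On $A$, we have $t/2\le-\psi\le Ct$ and $\iota g\ge\Gamma\ge c(\bar w-y)-C(\xi+\zeta^*)$. On $\cU\setminus A$, we have $0\le\psi\le2t$ and $\iota g\le\Gamma_+\le C\zeta^*$. By \eqref{excess},
\[
-\E\int\iota g\psi\dd\sigma\ge ct\int_A(\bar w-y)\dd\sigma-Ct^2\omega\alpha.
\]

Next, $|g|\le sf+C\omega\mathbf 1_A+C\zeta^*$ on $\cU$, while $\|g\|\le C$ and $\E\|g\|\le C\omega$. Lemma \ref{obst}, \eqref{excess} and $\omega\le t^2$ give $\E\cR\le Ct^2\omega\alpha$.

Finally, compare $\phi$ with the nonrandom function $\bar\phi=(\Psi(\bar w-y-\xi)+sf)_+$. On $\cU$,
\[
\bar\phi\le C\omega\mathbf 1_A+sf,\qquad|\phi-\bar\phi|\le C(\xi\mathbf 1_{\{f>0\}}+\zeta^*).
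\]
For the second bound, note that a point with $f=0$ is not in $A$, so that $\bar\phi=0$ and $\phi=\Gamma_+$ there. Since $\E\sigma_{\tilde P}=\exp(-\iota n(y+\xi))\sigma$ and $y+\xi\le2\omega$, we get
\[
\Bigl|\E\int\phi\dd(\sigma-\sigma_{\tilde P})\Bigr|\le C\omega\int\bar\phi\dd\sigma+C\,\E\int|\phi-\bar\phi|\dd(\sigma+\sigma_P)\le Ct^2\omega\alpha.
\]
Inserting the three estimates into \eqref{key} proves \eqref{step}.

\medskip\noindent\emph{Step 3. Iteration.}
Start with $y_0=\kappa\omega$, and write $\alpha_j=\sigma(\{\bar w>y_j\})$. By \eqref{avg}, $\alpha_0\le\kappa^{3n}$. As long as $\alpha_j\ge(\kappa\omega)^n$, let $t_j$ be the value of $t$ belonging to $y_j$, and put $y_{j+1}=y_j+2Ct_j\omega$, with $C$ from \eqref{step}. Markov's inequality gives $\alpha_{j+1}\le\alpha_j/2$.

The numbers $\alpha_j$ used here lie in $[\eta^n,\kappa^{3n}]$. Summing two geometric series, we obtain $\sum_jt_j\le C\kappa$ from \eqref{tbound}. The iteration therefore ends at a level $y_*\le C\kappa\omega$ for which $A_*=\{u\in\cU:\bar w(u)>y_*\}$ satisfies $\sigma(A_*)<(\kappa\omega)^n$.

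\medskip\noindent\emph{Step 4. Conclusion.}
By Markov's inequality, there is a realization of $P$, with facet normals in $\cU$, such that $\sigma_P(A_*)\le4(\kappa\omega)^n$ and $\|\zeta\|\le C\eta$. The body $P_*=\exp(-\iota(y_*+\|\zeta\|))P$ satisfies $\iota(h_{P_*}-h)\le0$ on $\cU\setminus A_*$. Apply Lemma \ref{basic}(c) to the pair $(B,P_*)$ if $\iota=1$, and to $(P_*,B)$ if $\iota=-1$. It gives $\iota(h_{P_*}-h)\le C\kappa\omega$ on all of $\Sp^n$, and hence $\bar w\le C\kappa\omega$. As this holds for both signs, $\omega\le C\kappa\omega$. For small $\kappa$, this is a contradiction.
\end{proof}

\section{Two probability estimates for the zero cell}\label{sec5}

For an $o$-symmetric convex body $B\subset\R^k$ of volume $1$, let $Y_B$ be the Poisson hyperplane process with intensity measure $k^{-1}S_B(\mathrm du)\dd t$. Its hitting functional is $V_1(B,\cdot)$. We now write $Z_0$ for its zero cell, and put
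\[
R:=V(Z_0)^{1/k},\qquad G(r):=\PP\{R\ge r\},\qquad\PP_r:=\PP\{\cdot\mid R\ge r\}.
\]
Let $\hat Z$ be the homothetic copy of $Z_0$ with volume $1$ and centroid $o$. For measurable $\chi\ge0$, stationarity gives
\[
\E\bigl[\mathbf 1\{x\in Z_0\}\chi(Z_0-x)/V(Z_0)\bigr]=\E\bigl[\mathbf 1\{-x\in Z_0\}\chi(Z_0)/V(Z_0)\bigr].
\]
Integration over $x$ shows the familiar fact that, given $Z_0$ up to translation, the origin is uniformly distributed in it.

In this section, $B$ is a polytope and is $b$-round with $b$ depending only on $k$. All constants depend only on $k$. Part (b) of the next lemma follows the way in which Gromov and Milman \cite{GM} and Maurey \cite{Mau} derive concentration from convexity.

\begin{lemma}\label{prob}
There is a constant $r_0\ge1$ such that the following holds for $r\ge r_0$.
\begin{itemize}
\item[\rm(a)] $G(r+x)\le\exp[-x/r_0]\,G(r)$ for $x\ge0$.
\item[\rm(b)] If $\cA,\cA'$ are Borel sets of bodies of volume $1$ with $\Delta\ge\Delta_0\ge0$ on $\cA\times\cA'$, then
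\[
\PP_r\{\hat Z\in\cA\}\,\PP_r\{\hat Z\in\cA'\}\le\exp[-2r\Delta_0/r_0].
\]
\item[\rm(c)] $\E_rS_{\hat Z}=\lambda_rS_B$ with $1\le\lambda_r\le r_0$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $Z_0=Z(T)$, where $Z(t)=\bigcap_{u\in\cU}H^-(u,t_u)$ and the $T_u$ are independent exponential variables with rates $S_B(\{u\})/k$. The density of $T$ is log-concave. By Pr\'ekopa's theorem \cite{Pre}, its law $\pi$ satisfies $\pi((1-s)E+sE')\ge\pi(E)^{1-s}\pi(E')^s$ for $0<s<1$. Also,
\begin{equation}\label{incl}
Z((1-s)t+st')\supset(1-s)Z(t)+sZ(t').
\end{equation}

(a) By \eqref{incl} and the Brunn--Minkowski inequality, $R$ is a concave function of $T$. Hence $G$ is log-concave. Being positive, it is also continuous on $(0,\infty)$. Since
\[
\E R^k=\int\exp[-V_1(B,[o,x])]\dd x\le\int\exp[-c|x|]\dd x,
\]
there is a constant $r_0\ge1$ with $\log G(r_0)\le-1$. As $G(0)=1$, the assertion follows.

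(b) If $Z(t)$ and $Z(t')$ have volume at least $r^k$ and shapes in $\cA$ and $\cA'$, then $Z((t+t')/2)$ has volume at least $r^k(1+\Delta_0)^k$, by \eqref{incl}. So the product in question is at most $G(r+r\Delta_0)^2/G(r)^2$. Now use (a).

(c) Fix $u\in\cU$. The derivative of $(R-r)_+$ with respect to $T_u$ is almost everywhere equal to $\mathbf 1\{R>r\}S_{\hat Z}(\{u\})/k$. Integration by parts against the exponential density gives
\[
\E\bigl[S_{\hat Z}(\{u\})\mathbf 1\{R>r\}\bigr]=S_B(\{u\})\,\E\bigl[(R-r)_+-(R_u-r)_+\bigr],
\]
where $R_u^k=V(Z_0\cap H^-(u,0))$. As the origin is uniform in $Z_0$, the ratio $R_u^k/R^k$ is uniform on $[0,1]$ and independent of $R$. So the last expectation does not depend on $u$. This proves the identity, with $\lambda_r\le\E_r(R-r)\le r_0$ by (a). Finally, $\lambda_r=\E_rV_1(\hat Z,B)\ge1$.
\end{proof}

Let $r\ge r_0$. By (c), there is a constant $s_1$ with $\PP_r\{S(\hat Z)\le s_1\}\ge1/2$. If $K,M$ have volume $1$ and $K$ contains a ball of radius $c$, then \eqref{def1} gives
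\begin{equation}\label{far}
1+\Delta(K,M)\ge c'S(M)^{1/k}.
\end{equation}
By (b), there is therefore a constant $s_0\ge s_1$ with
\begin{equation}\label{surf}
\PP_r\{S(\hat Z)\ge x\}\le2\exp[-crx^{1/k}]\qquad\text{for }x\ge s_0.
\end{equation}

Let $\cC$ be the class of convex bodies with volume $1$, centroid $o$ and surface area at most $s_0$. Its members are $C$-round, and $\PP_r\{\hat Z\in\cC\}\ge1/2$. Let $P$ be a random polytope with law $\PP_r\{\hat Z\in\cdot\mid\hat Z\in\cC\}$. This law is invariant under reflection in $o$.

\begin{lemma}\label{median}
For $r\ge r_0$, we have $\E\,\vartheta(P,B)\le Cr^{-1/k}$.
\end{lemma}

\begin{proof}
Put $\eta=r^{-1/k}$. Let $B'$ be the $o$-symmetric polytope with $S_{B'}=\E S_P$. It is $C$-round, since $S(B')\le s_0$ and $V(B')=\E V_1(P,B')\ge V(B')^{1/k}$. By \eqref{surf} and Lemma \ref{prob}(c), $\|S_{B'}-\lambda_rS_B\|\le C\exp[-cr]$. Lemma \ref{basic}(a) gives $\delta(B',\lambda_r^{1/n}B)\le C\eta$. So it suffices to prove that
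\begin{equation}\label{goal}
\E\,\delta(P,B')\le C\eta.
\end{equation}

Let $P'$ be an independent copy of $P$. Suppose that $\cG\subset\cC$ is a Borel set with $\PP\{P\in\cG\}\ge1/2$, and that a continuous function $F$ satisfies $|F(M)-F(M')|\le\ell\,\Delta(M,M')^{1/k}$ on $\cG$. Let $\mu$ be a median of $F(P)$ given $P\in\cG$. Lemma \ref{prob}(b), applied to level sets of $F$ in $\cG$, gives
\[
\PP\{P\in\cG,\ |F(P)-\mu|\ge x\ell\eta\}\le C\exp[-cx^k].
\]
Hence, for every $q\ge1$,
\begin{equation}\label{mom}
\E\bigl[|F(P)-F(P')|^q\mathbf 1\{P,P'\in\cG\}\bigr]\le C_q(\ell\eta)^q.
\end{equation}
By \eqref{def2}, this applies with $\cG=\cC$ and $\ell=C$ to the values of the support function and of the gauge function at any point of bounded norm.

Let $k=2$, and parametrize $\Sp^1$ by the angle. For $M,M'\in\cC$ and $g=h_M-h_{M'}$, we have $\int(g'^2-g^2)=4(V_1(M,M')-1)$. So $\int g'^2\le C\Delta(M,M')$, by \eqref{def1} and \eqref{def2}, and therefore $|g(s)-g(t)|^2\le C|s-t|\Delta(M,M')$. By \eqref{mom}, the random function $g=h_P-h_{P'}$ satisfies
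\[
\E|g(s)-g(t)|^4\le C\eta^4|s-t|^2,\qquad\E|g(0)|^4\le C\eta^4.
\]
Kolmogorov's continuity criterion gives $\E\|g\|\le C\eta$. In the plane, surface area measures are Minkowski additive, so $h_{B'}=\E h_P$. Thus \eqref{goal} follows.

Now let $k\ge3$ and $q=12k^2$. Let $K$ be the $o$-symmetric body with $h_K=\E h_P$, put
\[
\omega:=\eta+\bigl(\E\,\delta(P,P')^{q+n}\bigr)^{1/(q+n)},
\]
and define $\Lambda(x)$ as in Lemma \ref{corner}. We claim that
\begin{equation}\label{point}
\E\bigl|\|x\|_P-\|x\|_{P'}\bigr|^q\le C\eta^q\min\{1,\Lambda(x)^{-2k}\}\qquad\text{for }x\in\partial K.
\end{equation}

By \eqref{mom}, we may assume that $\Lambda:=\Lambda(x)\ge16$. Let $\cG=\{M\in\cC:\delta(M,K)\le\sqrt\Lambda\,\omega\}$. We have $\PP\{\delta(P,K)\le2\omega\}\ge1/2$ and $\omega\ge\eta$. So Lemma \ref{prob}(b) and \eqref{def2} give $\PP\{P\notin\cG\}\le C\exp[-c\Lambda^{k/2}]$. By the Cauchy--Schwarz inequality and \eqref{mom} on $\cC$, the event that $P$ or $P'$ lies outside $\cG$ contributes at most $C\eta^q\Lambda^{-2k}$ to \eqref{point}.

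Let $e$ be a unit vector as in the definition of $\Lambda(x)$. For $M\in\cG$, the convex function $s\mapsto\|x+se\|_M$ is at most $1+C\sqrt\Lambda\,\omega$ at $s=\pm\Lambda\omega$ and at least $1-C\sqrt\Lambda\,\omega$ at $s=0$. Hence
\[
\bigl|\|x+se\|_M-\|x\|_M\bigr|\le C|s|/\sqrt\Lambda\qquad\text{for }|s|\le\Lambda\omega.
\]
Let $M,M'\in\cG$ with $\lambda:=\|x\|_{M'}-\|x\|_M>0$. Then $\lambda\le C\sqrt\Lambda\,\omega$. For small $c$, both gauge functions therefore stay within $\lambda/4$ of their values at $x$ on the tube
\[
\{x+se+z:\ |s|\le c\lambda\sqrt\Lambda,\ |z|\le c\lambda\}.
\]
Dividing the tube by $\|x\|_M+\lambda/4$, we obtain a subset of $M$, of volume at least $c\lambda^k\sqrt\Lambda$, on which $\|\cdot\|_{M'}\ge1+c\lambda$. Lemma \ref{tube} gives $\Delta(M,M')\ge c\lambda^k\Lambda^{1/6}$. Thus \eqref{mom} holds on $\cG$ for $F(M)=\|x\|_M$ with $\ell=C\Lambda^{-1/(6k)}$. This proves \eqref{point}.

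Integrate \eqref{point} over $\partial K$, splitting according to the dyadic size of $\Lambda(x)$. Lemma \ref{corner} yields
\[
\E\,d_q(P,P')\le C\eta^q\omega^n\sum_{j\ge0}2^{2nj-2kj}\le C\eta^q\omega^n.
\]
By Lemma \ref{basic}(d), it follows that $\omega^{q+n}\le C\eta^q\omega^n$. Hence $\omega\le C\eta$ and $\E\,d_q(P,P')\le C\eta^{q+n}$. Proposition \ref{mean}, applied to $P$ and $B'$, gives \eqref{goal}.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

\begin{proof}[Proof of Theorem \ref{T1}]
We first keep the assumptions of Section \ref{sec5}, and show that
\begin{equation}\label{tail}
\PP_r\{\vartheta(Z_0,B)\ge\eps\}\le C\exp[-c\eps^kr]\qquad\text{for }\eps>0,\ r\ge r_0.
\end{equation}
By Lemma \ref{median}, there is a constant $C_1$ such that $\cA=\{K\in\cC:\vartheta(K,B)\le C_1r^{-1/k}\}$ satisfies $\PP_r\{\hat Z\in\cA\}\ge1/4$. We may assume $\eps\ge2C_1r^{-1/k}$, since otherwise \eqref{tail} is trivial.

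Let $K\in\cA$, and let $M$ have volume $1$, centroid $o$ and $\vartheta(M,B)\ge\eps$. The inradius of $M$ is at least $1/S(M)$, so its diameter is at most $CS(M)^n$. If $S(M)$ exceeds a suitable constant, we thus have $\eps\le C\log S(M)$, and \eqref{far} gives $\Delta(K,M)\ge c\eps^k$. Otherwise $M$ is $C$-round and $\eps/2\le C\delta(K,M)$, and \eqref{def2} gives the same conclusion. Now \eqref{tail} follows from Lemma \ref{prob}(b).

Next we condition on the exact volume. For $0<s\le1/r$, let
\[
\mathcal E=\{K:\ \eps\le\vartheta(K,B)<\eps+1,\ r\le V(K)^{1/k}<r(1+s)\}.
\]
On $\mathcal E$, we have $V_1(B,K)\le2r\exp[\eps+1]$. For $\lambda\ge1$, the body $\lambda^{-1}Z_0$ is distributed as the zero cell of the union of $Y_B$ and an independent process with $\lambda-1$ times its intensity measure. Hence
\[
\PP\{Z_0\in\lambda\mathcal E\}\ge\E\bigl[\exp[-(\lambda-1)V_1(B,Z_0)]\mathbf 1\{Z_0\in\mathcal E\}\bigr].
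\]
For $\lambda=(1+s)^j$ with an integer $0\le j\le\exp[-\eps]/(rs)$, the right side is at least $c\,\PP\{Z_0\in\mathcal E\}$. The sets $(1+s)^j\mathcal E$ are disjoint. Summing over $j$ and using \eqref{tail}, we get
\[
\PP\{Z_0\in\mathcal E\}\le Crs\exp[\eps-c\eps^kr]\,G(r).
\]
On the other hand, $\PP\{r\le R<r(1+s)\}\ge crs\,G(r)$ by Lemma \ref{prob}(a). Adding the estimates for $\eps,\eps+1,\eps+2,\dots$ and decreasing $c$, we obtain
\[
\PP\{\vartheta(Z_0,B)\ge\eps\mid r\le R<r(1+s)\}\le C\exp[-c\eps^kr].
\]
Since $s$ can be arbitrarily small,
\begin{equation}\label{exact}
\E\bigl[\chi(R)\mathbf 1\{\vartheta(Z_0,B)>\eps\}\bigr]\le C\,\E\bigl[\chi(R)\exp[-c\eps^kR]\bigr]
\end{equation}
for all continuous $\chi\ge0$ with compact support in $(r_0,\infty)$.

Now let $B$ be any $o$-symmetric $b$-round body of volume $1$. Choose $o$-symmetric $2b$-round polytopes $B_j\to B$ of volume $1$. Then $S_{B_j}\to S_B$ weakly. The distances from $o$ of the hyperplanes of $Y_{B_j}$ form a Poisson process of rate $S(B_j)/k$, and the normals are independent marks with law $S_{B_j}/S(B_j)$. We can therefore couple the processes so that, for every $i$, the $i$th nearest hyperplane converges almost surely. As the limiting zero cell is bounded, the zero cells converge almost surely. By Fatou's lemma, \eqref{exact} holds for $B$. Using it with $\eps/2$, we conclude that
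\begin{equation}\label{cell}
\PP\{\vartheta(Z_0,B)\ge\eps\mid R\}\le C\exp[-c\eps^kR]\qquad\text{almost surely on }\{R>r_0\}.
\end{equation}
For $\eps\le1$, the restriction on $R$ is removed by enlarging $C$.

We return to $X$. For $L\in G(d,k)$, the hitting functional of $X\cap L$ is $\tau(L)V_1(B_L,\cdot)$, with mixed volumes taken in $L$. By John's theorem, there is a volume preserving linear map $A:L\to\R^k$ such that $B=AB_L$ is $b$-round with $b$ depending only on $k$. The image of $X\cap L$ under $\tau(L)A$ has hitting functional $V_1(B,\cdot)$, so it is distributed as $Y_B$. This map preserves $\vartheta$ and multiplies $V_k^{1/k}$ by $\tau(L)$. Thus \eqref{cell} and \eqref{rep} prove the theorem for $Z_0^{(k)}$.

Up to translations, the laws of $Z^{(k)}$ and $Z_0^{(k)}$ differ by a positive density that depends only on $V_k$. Their conditional laws given volume and direction therefore agree.
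\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
In this proof, $c,C$ may also depend on $\varphi$. By \cite[Lemma 3.3]{HS10}, every $B_L$ is $C$-round in $L$. In particular, $\tau(L)\ge c\gamma$.

Let $\rho L=L^*$ with $|\rho|<\theta$, and put $K=\rho B_L$ and $M=B_{L^*}$. Applying $\rho$ or $\rho^{-1}$ to a body contained in a ball of radius $C$ about $o$ changes $\Phi$ by at most $C\gamma\theta$. Hence
\begin{align*}
\tau(L^*)V_1(M,K)&=\Phi(\rho B_L)\le\tau(L)+C\gamma\theta,\\
\tau(L)V_1(K,M)&=\Phi(\rho^{-1}B_{L^*})\le\tau(L^*)+C\gamma\theta.
\end{align*}
Both mixed volumes are at least $1$. Multiplying the inequalities, we see that both are at most $1+C\theta$. By Lemma \ref{basic}(a), $\vartheta(\rho B_L,B_{L^*})\le C\theta^{1/k}\le\eps/2$, if $c_1$ is small enough.

For two $o$-symmetric bodies, the translation in the definition of $\vartheta$ can be taken to be zero. Composing inclusions, we get $\vartheta(Z,B_{L^*})\le\vartheta(Z,B_{D(Z)})+\eps/2$ whenever $D(Z)\in N_\theta(L^*)$. It remains to apply Theorem \ref{T1} with $\eps/2$ and to average over the conditioning event, which has positive probability by \eqref{rep}.
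\end{proof}

\section{Lower bounds}

A deviation can be produced by a single hyperplane that cuts off a small cap. We use the notation from the beginning of Section \ref{sec5}.

\begin{lemma}\label{lower}
Let $B\subset\R^k$ be an $o$-symmetric convex body of volume $1$, and let $u\in\Sp^n$ satisfy $\sigma_u:=h_B(u)S_B(\{u\})/k>0$. Let $0<\eps\le1/(10k)$, and suppose that
\[
v:=V\bigl(\{x\in B:\langle x,u\rangle\ge(1-9\eps)h_B(u)\}\bigr)\le\eps/4.
\]
Then the zero cell of $Y_B$ satisfies, for all $r>0$,
\[
\PP_r\{\vartheta(Z_0,B)\ge\eps\}\ge\tfrac14\min\{1,\sigma_u\eps r\}\exp[-4vr].
\]
\end{lemma}

\begin{proof}
With probability $\exp[-x]$, no hyperplane meets $xB$. Given this, the process is distributed as the image of $Y_B$ under $H(u',t)\mapsto H(u',t+xh_B(u'))$, and the zero cell of this image contains $Z_0+xB$. The Brunn--Minkowski inequality gives $G(r+x)\ge\exp[-x]G(r)$. In particular, $G(r')\ge\exp[-4vr]G(r)$ for $r'=(1+4v)r$. We may assume that the event $E=\{\vartheta(Z_0,B)<\eps,\ R\ge r'\}$ has probability at least $G(r')/2$, since otherwise the assertion already follows.

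Let $w(K)$ be the width of $K$ in direction $u$. If $\alpha B\subset K+z\subset\beta B$, then both $V(K)^{1/k}$ and $w(K)/w(B)$ lie in $[\alpha,\beta]$. So
\[
\ell(K):=\log\frac{w(K)}{w(B)V(K)^{1/k}}\qquad\text{satisfies}\qquad|\ell(K)|\le\vartheta(K,B).
\]

On $E$, consider $Z_s=Z_0\cap H^-(u,s)$ for those $s$ with $3\eps\le(h_{Z_0}(u)-s)/w(Z_0)\le4\eps$. They fill an interval of length at least $\eps rh_B(u)$. Choose $\alpha,\beta$ as above for $K=Z_0$, with $\log(\beta/\alpha)<\eps$. Since $\alpha-8\eps\beta\ge(1-9\eps)\beta$, the part cut off has volume at most $\beta^kv\le2vV(Z_0)$. Consequently $V(Z_s)^{1/k}\ge(1-2v)R\ge r$, and
\[
\ell(Z_s)\le\eps+\log(1-3\eps)-\log(1-2v)\le-\eps.
\]
Thus $\vartheta(Z_s,B)\ge\eps$. As the origin is uniform in $Z_0$, all these $s$ are positive with conditional probability at least $1-2v\ge1/2$.

At most one hyperplane $H(u,s)$, $s>0$, of the process carries a facet of the zero cell. Mecke's formula therefore gives
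\begin{align*}
\PP\{\vartheta(Z_0,B)\ge\eps,\ R\ge r\}&\ge\frac{S_B(\{u\})}k\int_0^\infty\PP\{s<h_{Z_0}(u),\ \vartheta(Z_s,B)\ge\eps,\ V(Z_s)\ge r^k\}\dd s\\
&\ge\tfrac14\sigma_u\eps r\,G(r').\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Choose an orthonormal basis $e_1,\dots,e_d$ such that $L^*=\R^k$ is spanned by its first $k$ vectors. Given an $o$-symmetric body $B\subset L^*$ of volume $1$, define $X$ by letting $2\gamma\varphi$ be the sum of $S_B/k$ and unit masses at $\pm e_{k+1},\dots,\pm e_d$. Then $X\cap L^*$ is distributed as $Y_B$, and $\tau(L^*)=1$. Intersections of $d-k$ hyperplanes with direction $L^*$ have positive intensity, and the direction of any other such intersection is orthogonal to some unit vector of $L^*$. So $L^*$ is an isolated point of $\operatorname{supp}\Q_{d-k}$. By \eqref{rep}, $p(\eps,r)$ is the probability estimated in Lemma \ref{lower}.

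(a) Let $B$ be the dilate of volume $1$ of
\[
\{x\in[-1,1]^k:\ |x_1+\dots+x_k|\le k-\eps\},
\]
and let $u=k^{-1/2}(1,\dots,1)$. Then $\sigma_u\ge c\eps^{k-1}$ and $v\le C\eps^k$. For small $\eps_0$, Lemma \ref{lower} applies and gives the assertion.

(b) Choose unit vectors $u_j\to e_1$ in $\R^k$ such that all the points $\pm u_j$ and $\pm e_1,\dots,\pm e_k$ are distinct. Let $B^0$ be the convex hull of this compact set. Each $u_j$ is isolated in the set, so there is $d_j>0$ such that all its other points $x$ satisfy $\langle x,u_j\rangle\le1-d_j$. It follows that the cap
\[
C_j(s)=\{x\in B^0:\langle x,u_j\rangle\ge1-s\}
\]
lies in the ball of radius $2s/d_j$ about $u_j$.

Choose $\eps_j\to0$ so small that the caps $\pm C_j(10\eps_j)$ are pairwise disjoint and avoid the points $\pm e_i$. Let $B$ be the dilate of volume $1$ of
\[
\{x\in B^0:\ |\langle x,u_j\rangle|\le1-\eps_j\text{ for all }j\}.
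\]
This set contains the unit cross-polytope and has a facet with normal $u_j$ for each $j$. For $u=u_j$ and $\eps=\eps_j$, the number $v$ of Lemma \ref{lower} is at most $C(\eps_j/d_j)^k$. If the $\eps_j$ were chosen small enough, then $\eps_j\le1/(10k)$ and $4v\le\eps_j^{k-1/j}\le\eps_j$. Lemma \ref{lower} now gives the assertion, with $r_j=1/(\sigma_{u_j}\eps_j)$.
\end{proof}

\end{document}
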